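# Positive mutation, link concordance and the infinite dihedral group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cha's theorem that a positive mutant of a slice link need not be concordant to a sublink of a homology boundary link. The examples are pretzel links, the smallest having a diagram with ten crossings. A single homomorphism to the infinite dihedral group replaces the computation of Milnor's invariants.

## 1. Introduction and main results

Suppose that the boundary of a 3-ball in $S^3$ meets a link $L$ transversally in four points. Rotating the ball through $\pi$, so that these points are exchanged in pairs, produces a *mutant* of $L$. When $L$ is oriented and the rotation takes entry points to entry points, the orientations inside and outside the ball still agree, and the mutant is called *positive*.

Two links are *concordant* if corresponding components cobound disjoint annuli in $S^3\times[0,1]$. The annuli may be smooth or locally flat; we use only that they have tubular neighborhoods. The *slice* links are those concordant to trivial links. We write $G_L=\pi_1(S^3-L)$, and say that an $m$-component link $L$ is a *homology boundary link* if $G_L$ maps onto a free group of rank $m$.

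Kirk and Livingston showed that positive mutation can change the concordance class of a knot [9]. Cha and Ko found positive mutants of ribbon links that are not concordant to boundary links [3]. Cha then proved the following stronger result [2, Theorem 1.1].

**Theorem 1.1.** *Some slice links have positive mutants that are not concordant to any sublink of a homology boundary link.*

The shorter of the two proofs in [2] takes a connected sum of a link with its mirror image, and exchanges the components of one summand by mutation. The mutant is detected by Milnor's $\bar\mu$-invariants of weight at least six. This requires their additivity under connected sum [10] and their values on a family of links due to Milnor [12, 4].

We keep the idea of mutating a mirror-symmetric link so as to exchange components, which is due to [2, 3]. We apply it to the following pretzel links.

**Theorem 1.2.** *Let $n\ge3$ be odd.*

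1. *The pretzel link $L=P(2,n,-n,-2)$ is a two-component ribbon link. For a suitable orientation, $L^*=P(2,n,-2,-n)$ is a positive mutant of $L$.*
2. *The link $L^*$ is not concordant to any sublink of a homology boundary link.*

Theorem 1.1 follows at once. Our proof of Theorem 1.2 uses the Wirtinger presentation and Stallings' theorem on the lower central series, and its only computation is a table of four rows. The other results of [2], on prescribed weights, self-mutation and 3-manifolds, are not treated here.

These pretzel links, with their mutation and ribbon move, appear in the work of Aceto, Kim, Park and Ray [1]. They observe that $L^*$ is not slice because its components are nontrivial torus knots. That does not give (2), since any two knots are the components of a split link, which is a homology boundary link. Our choice of example was suggested by the multivariable Alexander polynomial, whose invariance under mutation requires the two strands to have the same color (see [14]).

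Evaluating a coloring on a longitude is a standard device (see [6]). The dihedral version used here is an elementary counterpart of the linking numbers in branched covers studied by Laufer [11] and Goldsmith [7]. Davis, Harvey and Park [5] use a related obstruction, coming from the Blanchfield form, for sublinks of homology boundary links.

In Section 2 we recall, with proof, a well-known restriction on the longitudes of links concordant to sublinks of homology boundary links. In Section 3 we show that $L^*$ violates it.

## 2. Longitudes and the lower central series

For a group $G$, put $G_1=G$, $G_{q+1}=[G,G_q]$ and $G_\omega=\bigcap_q G_q$. Every homomorphism $G\to H$ takes $G_\omega$ into $H_\omega$. We use the following theorem of Stallings [13].

> If $G\to H$ induces an isomorphism on $H_1(-;\mathbb Z)$ and a surjection on $H_2(-;\mathbb Z)$, then it induces isomorphisms $G/G_q\cong H/H_q$ for all finite $q$.

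In that case the preimage of $H_\omega$ is exactly $G_\omega$. By a *longitude* we always mean a parallel of a component having linking number zero with that component.

**Lemma 2.1.** *If $L$ is concordant to a sublink of a homology boundary link, then its longitudes lie in $(G_L)_\omega$.*

*Proof.* Suppose first that $L$ is an $m$-component homology boundary link, and let $\phi\colon G_L\to F$ be a surjection onto a free group of rank $m$. On $H_1$ it induces a surjection $\mathbb Z^m\to\mathbb Z^m$, hence an isomorphism. Since $H_2(F)=0$, Stallings' theorem gives $\ker\phi\subset(G_L)_\omega$.

Let $x$ and $\lambda$ be a commuting meridian and longitude of one component. Abelian subgroups of $F$ are cyclic, so $\phi(x)=g^a$ and $\phi(\lambda)=g^b$ for some $g\in F$. As $\phi$ is an isomorphism on $H_1$, the linking number with this component factors as $\epsilon\circ\phi$ for some $\epsilon\colon F\to\mathbb Z$. Then $a\,\epsilon(g)=1$ and $b\,\epsilon(g)=0$. Thus $b=0$ and $\lambda\in\ker\phi$.

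The conclusion passes to a sublink $L'\subset L$, because $G_L\to G_{L'}$ takes the longitudes of the remaining components to longitudes.

Finally, let $W$ be the exterior of a concordance. By Alexander duality, the inclusion of either link exterior into $W$ is a homology equivalence. Since $H_2(W)\to H_2(\pi_1W)$ is onto, Stallings' theorem applies to both inclusions. Slide a longitude at one end along its annulus to a parallel at the other end. This parallel is again a longitude, since its linking number with its component is the coefficient of the corresponding meridian in $H_1(W)$. So corresponding longitudes are conjugate in $\pi_1W$. Each lies in $G_\omega$ of its own link group exactly when its image lies in $(\pi_1W)_\omega$, and so the conclusion passes from one end to the other. ∎

We remark that the conclusion of Lemma 2.1 is equivalent to the vanishing of all $\bar\mu$-invariants, so the underlying obstruction is the same as in [2]. A recent preprint [8, Theorem F] proves the converse of the lemma. We need neither fact.

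## 3. Mutation on pretzel links

Let $\sigma$ be the crossing of two vertical strands in which the strand from the upper left passes over. The link $P(a_1,\dots,a_k)$ consists of the braids $\sigma^{a_1},\dots,\sigma^{a_k}$, called *columns*, placed side by side and joined by caps and cups as in Figure 1. Fix an odd $n\ge3$.

```
  .---------------------------------.
  |   .-----.   .-----.   .-----.   |
 [ a_1 ]   [ a_2 ]   [ a_3 ]   [ a_4 ]
  |   '-----'   '-----'   '-----'   |
  '---------------------------------'
```

*Figure 1.*

We begin with $L=P(2,n,-n,-2)$. One component is made of the two long arcs, the left strand of the first column and the right strand of the last column. Since $n$ is odd, the rest of the diagram is a single component.

Attach a flat band joining the first and third short caps, passing above the second. After this band move, the columns $\sigma^n$ and $\sigma^{-n}$ hang from two nested caps. Sliding the crossings of one column around these caps cancels them against those of the other. What remains is $P(2,-2)$ and a split unknot, and the same cancellation shows that $P(2,-2)$ is trivial. Thus the band splits one component of $L$ in two and yields a trivial link of three components. Capping off one of the two new circles gives a concordance from $L$ to a trivial link. So $L$ is slice, and indeed ribbon.

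Now take a ball containing the last two columns, together with the cap and cup between them. It meets $L$ in two arcs belonging to different components. One arc joins the two left endpoints, and the other joins the two right endpoints. Orient $L$ so that both arcs enter the ball at the top, and rotate the ball through $\pi$ about the vertical axis in the plane of the diagram. The two entry points are exchanged, so this is a positive mutation. The rotation reverses both left and right and over and under, so it takes $\sigma$ to $\sigma$. It therefore just interchanges the two columns, and the mutant is $L^*=P(2,n,-2,-n)$. This proves the first part of Theorem 1.2.

For the second part we use the infinite dihedral group
$$D=\langle r,s\mid r^2=1,\ rsr=s^{-1}\rangle .$$
We call the elements $s^a$ *translations* and the involutions $s^ar$ *reflections*. Conjugation by $s^cr$ sends $s^a$ to $s^{-a}$, and $s^ar$ to $s^{2c-a}r$. It follows that $D_q=\langle s^{2^{q-1}}\rangle$ for $q\ge2$, and so $D_\omega=1$.

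The link $L^*$ has two components. The component $K$ runs through the second column, the right strand of the first column and the left strand of the third. Let $J$ be the other component.

**Lemma 3.1.** *There is a homomorphism $\rho\colon G_{L^*}\to D$ that does not kill the longitude $\lambda$ of $J$.*

*Proof.* To each strand, at each height, associate the Wirtinger loop passing beneath it from left to right. By the Wirtinger presentation, labeling these loops with elements of $D$ defines a homomorphism if two conditions hold. The two legs of each cap or cup must have mutually inverse labels. Also, labels $(u,v)$ just above a crossing $\sigma$ must become $(uvu^{-1},u)$ just below it, with the inverse rule for $\sigma^{-1}$.

The product $g=uv$ is constant along a column, and the crossing rule has three immediate consequences.

- (a) The braid $\sigma^{\pm2}$ conjugates both labels by $g^{\pm1}$.
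- (b) If both labels are reflections, $\sigma$ multiplies both on the left by $g$.
- (c) If both labels are translations, $\sigma^{\pm1}$ interchanges them.

We choose the top labels in the following table, and obtain the bottom labels from these rules.

| column | top labels | $g$ | rule | bottom labels |
|---|---|---|---|---|
| $\sigma^{2}$ | $(s^{n},\ s^2r)$ | $s^{n+2}r$ | (a) | $(s^{-n},\ s^{2n+2}r)$ |
| $\sigma^{n}$ | $(s^2r,\ r)$ | $s^2$ | (b) | $(s^{2n+2}r,\ s^{2n}r)$ |
| $\sigma^{-2}$ | $(r,\ s^{-n})$ | $s^nr$ | (a) | $(s^{2n}r,\ s^{n})$ |
| $\sigma^{-n}$ | $(s^{n},\ s^{-n})$ | $1$ | (c) | $(s^{-n},\ s^{n})$ |

At both top and bottom, the right label in each row is inverse to the left label in the next row, taken cyclically. So the cap and cup conditions hold, and the table defines a homomorphism $\rho$.

We compute $\rho(\lambda)$ modulo the normal subgroup $N=\langle s^n\rangle$. All labels on $J$ lie in $N$. Hence, modulo $N$, the label of $K$ is $s^2r$ throughout the first column and $r$ throughout the third.

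The longitude $\lambda$ is the product of the Wirtinger generators, or their inverses, of the arcs under which $J$ passes, times a power of a meridian of $J$. Only the arcs of $K$ contribute modulo $N$. Now $J$ passes under $K$ exactly twice, once in the first column and once in the third. Therefore $\rho(\lambda)$ is congruent to the product of $s^2r$ and $r$ in some order, that is,
$$\rho(\lambda)\equiv s^{\pm2}\pmod N .$$
Since $n\ge3$, we have $s^{\pm2}\notin N$. Thus $\rho(\lambda)\ne1$. ∎

Since $D_\omega=1$, Lemma 3.1 shows that $\lambda\notin(G_{L^*})_\omega$. By Lemma 2.1, $L^*$ is not concordant to a sublink of a homology boundary link. This completes the proofs of Theorems 1.2 and 1.1.

We remark that modulo $N$, the labeling is a Fox $n$-coloring of the torus knot $K$, and the last step of Lemma 3.1 says that this coloring detects the curve $J$. The quotient $D/N$ is not nilpotent, so this alone would give no obstruction. The point of the table is that the coloring lifts to $D$ once $J$ is labeled by translations.
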